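\documentclass[reqno,10pt,a4paper]{amsart}

\numberwithin{equation}{section}
\allowdisplaybreaks

\usepackage{amssymb}
\usepackage[margin=24mm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\WW}{\widetilde{\mathsf{W}}}
\newcommand{\Heis}{\mathsf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Scr}{\mathcal{S}}
\newcommand{\Lax}{\mathcal{L}}
\newcommand{\JP}{\mathsf{P}}
\newcommand{\JQ}{\mathsf{Q}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
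\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Singular vectors in arbitrary Fock modules of the $W_N$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the grades and highest weights of the singular vectors in every Fock module of the principal W-algebra $W_N$. The result holds for all $N$ and all values $t\notin\QQ_{\le0}$ of the Jack parameter, so it covers the minimal model central charges. The answer is given by tuples of partitions satisfying a cancellation condition at their corners, and the number of tuples bounds the multiplicity. We also extend the skew Jack formula of Ridout, Siu and Wood in two directions. The first gives singular vectors for every positive root and, in particular, a closed formula for the vacuum null vector of every $W_N$ minimal model. The second gives arbitrarily many linearly independent singular vectors of the same highest weight.
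\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The $W_N$ algebras \cite{Zam,FL} extend the Virasoro algebra by fields of conformal weights $3,\dots,N$. Their commutation relations are non-linear, which makes direct calculation in their modules hard. Much of what is known about them therefore comes from their realisation in terms of free bosons. This turns each bosonic Fock space into a $W_N$-module, and a basic question is to decide which singular vectors such a module contains and to write them down.

For the Virasoro algebra, $N=2$, both parts of this question have been answered. Feigin and Fuchs \cite{FF} determined the structure of the Fock modules. Mimachi and Yamada \cite{MY}, building on the screening operators of Tsuchiya and Kanie \cite{TK}, identified the singular vectors as Jack symmetric functions of rectangular shape, see also \cite{TW}. The Jack parameter $t$ fixes the central charge, and the minimal models occur at positive rational $t$.

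In higher rank, Awata, Matsuo, Odake and Shiraishi \cite{AMOS} showed that certain singular vectors project onto Jack functions of general shape. Ridout, Siu and Wood \cite{RSW} then evaluated these vectors, before projection, as sums of products of skew Jack functions. Their formula holds for $t\notin\QQ_{\le0}$ and applies to a countable set of Fock modules. They point out that it misses the null vector of the vacuum module of the $W_3$ minimal models, and they leave its evaluation as an open problem. In the $q$-deformed setting, Ohkubo \cite{Ohk} identified the corresponding vectors with generalised Macdonald functions, whose Jack versions are studied in \cite{AFLT,Smi}. Homomorphisms between Verma modules of W-algebras were later determined by Dhillon \cite{Dhi}. Fock modules, however, are in general neither Verma modules nor their duals, and we know of no earlier description of their singular vectors that covers $N\ge3$ and rational $t$.

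The purpose of this paper is to give such a description, for all $N$, all Fock modules and all $t\notin\QQ_{\le0}$. Fock modules are labelled by $\ba\in\CC^N$ and highest weights by monic polynomials $g$ of degree $N$. Each partition $\lambda$ defines a rational function $Y_\lambda$ whose zeros and poles record the corners of its Young diagram. Our main result, Theorem~\ref{thm:main}, is that the Fock module $\F_{\ba}$ has a singular vector of grade $n$ and highest weight $g$ if and only if there are partitions $\lambda^1,\dots,\lambda^N$, of total size $n$, such that
\[
  \prod_{l=k}^N Y_{\lambda^l}(x+a_l)\ \text{is a polynomial for every $k$ and equals $g(x)$ for $k=1$.}
\]
The number of linearly independent singular vectors is at most the number of such tuples.

We also obtain two new families of explicit singular vectors. Theorem~\ref{thm:formula} contains the formula of \cite{RSW} and allows some of its integer parameters to be complex. It produces the vacuum null vector of every $W_N$ minimal model, see \eqref{eq:vacuum}, and so solves the problem mentioned above. Theorem~\ref{thm:tight} attaches linearly independent singular vectors to the tuples that we call tight. This gives a lower bound for the multiplicities and shows that they are already unbounded for $N=3$. The two bounds need not agree, and we do not determine the multiplicities in general.

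Several of the ideas used here come from elsewhere. Complex exponents were introduced into singular vector formulae by Malikov, Feigin and Fuchs \cite{MFF}. The operator obtained by continuing in the number of screening fields is the reflection operator of Liouville theory, or Maulik--Okounkov $R$-matrix \cite{MO,LV}. Our necessary condition rests on the Lax operator of Nazarov and Sklyanin \cite{NS}. Products of the functions $Y_\lambda$ are familiar from the theory of generalised Jack and Macdonald functions, and links with the $q$-deformed Miura transform appear in \cite{Neg,Mic}. Finally, Theorem~\ref{thm:main} is an analogue of Abe's criterion \cite{Abe} for twisted Verma modules over semisimple Lie algebras, to which we expect it to correspond when $t$ is irrational. We borrow his strategy of proving the existence of homomorphisms together with the vanishing of extensions. The new ingredient that makes this work for $W_N$ is the Verma filtration of Proposition~\ref{prop:filtration}.

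Sections~\ref{sec:W} and~\ref{sec:sym} collect the known results that we need on W-algebras and symmetric functions. In Section~\ref{sec:eval}, we evaluate products of screening operators and continue them in their parameters. Section~\ref{sec:lead} studies leading terms and derives the two bounds, while Section~\ref{sec:exist} completes the proof of the main theorem. We finish in Section~\ref{sec:ex} with examples, among them the vacuum null vectors.

\section{The Heisenberg algebra and the universal $W_N$ vertex operator algebra} \label{sec:W}

Throughout, $\alpha_+$ is a non-zero complex number and
\begin{equation}
  \alpha_-=-\alpha_+^{-1},\qquad \alpha_0=\alpha_++\alpha_-,\qquad t=\alpha_+^{-2}\notin\QQ_{\le0},\qquad
  \pt{r}{s}=r\alpha_++s\alpha_-=\alpha_+(r-st).
\end{equation}
The restriction on $t$ says that
\begin{equation} \label{eq:nonzero}
  \pt{p}{-q}\neq0\quad\text{for all }p,q\in\ZZ_{\ge0}\text{ that are not both }0.
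\end{equation}

Let $\Heis_N$ be the Heisenberg vertex algebra generated by fields $h^i(z)=\sum_m h^i_mz^{-m-1}$, $i=1,\dots,N$, with $[h^i_m,h^j_n]=m\delta_{i,j}\delta_{m,-n}$. Let $\mathsf{d}$ be a symbol satisfying $[\mathsf{d},f(z)]=\alpha_0\partial f(z)$. The quantum Miura transform
\begin{equation} \label{eq:miura}
  \bigl(\mathsf{d}+h^1(z)\bigr)\cdots\bigl(\mathsf{d}+h^N(z)\bigr)=\sum_{k=0}^NU^k(z)\,\mathsf{d}^{N-k},\qquad U^k(z)=\sum_{m\in\ZZ}U^k_mz^{-m-k},
\end{equation}
defines fields $U^1,\dots,U^N$ that freely generate a vertex subalgebra $\WW_N\subseteq\Heis_N$, for every value of $\alpha_0$ \cite{FL,AM}. We set $\WW_0=\CC$ and equip $\WW_N$ with the energy-momentum tensor
\begin{equation} \label{eq:T}
  \tfrac12{:}U^1U^1{:}-U^2+(N-1)\alpha_0\partial U^1=\sum_{i=1}^N\Bigl[\tfrac12{:}h^ih^i{:}+(N-i)\alpha_0\partial h^i\Bigr].
\end{equation}
The algebra $\WW_N$ is the tensor product of the universal W-algebra $\W_N$, which is built from the differences $h^k-h^{k+1}$, and the Heisenberg algebra generated by $U^1=\sum_ih^i$. The extra boson does not affect the singular vectors of Fock spaces, but it is convenient for induction on $N$.

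By a module, we mean a weak module with a grading $M=\bigoplus_{n\ge0}M_n$ such that $U^k_mM_n\subseteq M_{n-m}$. The $M_n$ may be infinite-dimensional. Modules and grade-preserving homomorphisms form an abelian category. We write $M\{n\}$ for $M$ with its grades raised by $n$, and $M^{<n}$ for the submodule generated by the grades below $n$. Let $\Sing_n(M)$ be the subspace of $M_n$ annihilated by the $U^k_m$ with $m>0$, or equivalently by the positive modes of all fields. The contragredient module $M^*=\bigoplus_nM_n^*$ satisfies
\begin{equation} \label{eq:duality}
  \Sing_n(M^*)=\bigl((M/M^{<n})_n\bigr)^*.
\end{equation}

To organise the modes, introduce a variable $x$, substitute $\mathsf{d}=\alpha_0\partial_z+x/z$ into \eqref{eq:miura} and multiply on the left by $z^N$. The resulting operator $D(x)$ acts on a vector $v$ that does not depend on $z$ by
\begin{equation}
  D(x)v=\sum_{m\in\ZZ}D_m(x)v\,z^{-m},\qquad D_m(x)=\sum_{k=0}^NU^k_m\prod_{i=0}^{N-k-1}(x-i\alpha_0).
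\end{equation}
Thus $v\in M_n$ lies in $\Sing_n(M)$ if and only if $D_m(x)v=0$ for all $m>0$. If, in addition, $v\neq0$ and $D_0(x)v=g(x)v$ for a polynomial $g$, then $v$ is a \emph{singular vector} of grade $n$ and \emph{highest weight} $g$. The polynomial $g$ is monic of degree $N$ and encodes the eigenvalues of the $U^k_0$.

For $\ba\in\CC^N$, let $\F_{\ba}$ be the Fock space on which $h^i_0$ acts as $a_i+(N-i)\alpha_0$. Its generating vector has highest weight $\prod_i(x+a_i)$. The corresponding $\W_N$-module is the Fock space $\F_\zeta$ of \cite{RSW} with Dynkin labels $\zeta_k=a_k-a_{k+1}+\alpha_0$.

Splitting off the first factor of \eqref{eq:miura} embeds $\WW_N$ in $\Heis_1\otimes\WW_{N-1}$. For $a\in\CC$ and a $\WW_{N-1}$-module $M$, we therefore get a $\WW_N$-module $\F_a\otimes M$, where $h^1_0$ acts on the rank $1$ Fock space as $a+(N-1)\alpha_0$. If $D'(x)$ denotes the operator for $\WW_{N-1}$, then
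\begin{equation} \label{eq:factor}
  D(x)=\Bigl(x+a+\alpha_0z\partial_z+\sum_{m\neq0}h^1_mz^{-m}\Bigr)D'(x)\qquad\text{on }\F_a\otimes M.
\end{equation}
In this notation, $\F_{\ba}=\F_{a_1}\otimes\cdots\otimes\F_{a_N}$. The embedding is compatible with \eqref{eq:T}, so
\begin{equation} \label{eq:dualfock}
  (\F_a\otimes M)^*\cong\F_{-a}\otimes M^*\qquad\text{and}\qquad\F_{\ba}^*\cong\F_{-\ba}.
\end{equation}

We need two standard consequences of free generation \cite{Ara}. First, Zhu's algebra of $\WW_N$ is the polynomial ring in the non-leading coefficients of $D_0(x)$. Second, the Verma module induced from a module $C$ over Zhu's algebra is a direct sum of copies of $C$, one for each ordered monomial in the negative modes $U^k_{-m}$. In particular, the Verma module $\V_g$ of highest weight $g$ has the same character as a Fock space. By \eqref{eq:dualfock}, taking contragredients acts on Zhu's algebra by $D_0(x)\mapsto(-1)^ND_0(-x)$.

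Let $Z_N$ be the polynomial ring in the coefficients of a general monic polynomial $G_N(x)$ of degree $N$, and let $\CC_g$ be the one-dimensional $Z_N$-module on which $G_N$ acts as $g$. For a $Z_N$-module $C$, let $\Delta(C)$ be the Verma module induced from $C$, with $D_0(x)$ acting as $(-1)^NG_N(-x)$, and set
\begin{equation}
  \nabla(C)=\Delta(C)^*,\qquad\nabla_g=\nabla(\CC_g).
\end{equation}
The functors $\Delta$ and $\nabla$ are exact. By \eqref{eq:duality}, $\Sing_n(\nabla(C))$ vanishes for $n>0$. For $n=0$, it is $C^*$ with $D_0(x)$ acting as $G_N(x)$.

\section{The ring of symmetric functions} \label{sec:sym}

Let $\Lambda=\CC[\pp_1,\pp_2,\dots]$ be the ring of symmetric functions, generated by the power sums. Sums and differences of alphabets are defined by $\pp_m(y\pm w)=\pp_m(y)\pm\pp_m(w)$. We write $\JP_\mu$, $\JQ_\mu$ and $\JP_{\mu/\nu}$ for the monic, dual and skew Jack functions with parameter $t$. The partition with $r$ parts equal to $s$ is $[s^r]$, partitions are added part by part, and $(p,q)\in\mu$ denotes the box in row $p$ and column $q$. The following facts may be found in \cite[Ch.~VI.10]{Mac} and \cite[Sec.~4]{RSW}.
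\begin{enumerate}
\item The $\JP_\mu$ form a basis of $\Lambda$. The function $\JP_{\mu/\nu}$ has degree $|\mu|-|\nu|$ and vanishes unless $\nu\subseteq\mu$. Moreover,
\begin{equation} \label{eq:cauchy}
  \exp\Bigl(\sum_{m\ge1}\frac{\pp_m(y)\pp_m(w)}{tm}\Bigr)=\sum_\mu\JP_\mu(y)\JQ_\mu(w),\qquad
  \JP_\mu(y+w)=\sum_\nu\JP_{\mu/\nu}(y)\JP_\nu(w).
\end{equation}
\item In $r$ variables, $\JP_\nu(z)$ vanishes if $\ell(\nu)>r$. Otherwise, $(z_1\cdots z_r)^s\JP_\nu(z)=\JP_{\nu+[s^r]}(z)$.
\item If $\Gamma_r$ is the normalised Tsuchiya--Kanie cycle and $\ell(\mu),\ell(\nu)\le r$, then
\begin{equation} \label{eq:norm}
  \int_{\Gamma_r}\prod_{i\neq j}\Bigl(1-\frac{z_i}{z_j}\Bigr)^{1/t}\JQ_\mu(z)\JP_\nu(z^{-1})\prod_{i=1}^r\frac{\mathrm{d}z_i}{z_i}=\delta_{\mu,\nu}b_\mu(r),\qquad
  b_\mu(r)=\prod_{(p,q)\in\mu}\frac{r-p+1+(q-1)t}{r-p+qt}.
\end{equation}
\end{enumerate}
We regard $b_\mu(r)$ as a rational function of $r$. By \eqref{eq:nonzero}, it is finite and non-zero at every integer $r\ge\ell(\mu)$.

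The \emph{rim} of a partition $\lambda$ is the set of points $(i,j)\in\ZZ_{\ge0}^2$ with $\lambda_{i+1}\le j\le\lambda_i$, where $\lambda_0=\infty$. It is the lattice path that bounds the Young diagram and continues along the two axes. For $i\ge1$, the point $(i,\lambda_i)$ is an \emph{outer corner} if $\lambda_i>\lambda_{i+1}$, and $(i-1,\lambda_i)$ is an \emph{inner corner} if $\lambda_{i-1}>\lambda_i$. Define
\begin{equation} \label{eq:Y}
  Y_\lambda(x)=\frac{\prod_{\text{inner}}\bigl(x-\pt{i}{j}\bigr)}{\prod_{\text{outer}}\bigl(x-\pt{i}{j}\bigr)}
  =\bigl(x-\pt{\ell(\lambda)}{0}\bigr)\prod_{i=1}^{\ell(\lambda)}\frac{x-\pt{i-1}{\lambda_i}}{x-\pt{i}{\lambda_i}}.
\end{equation}
By \eqref{eq:nonzero}, distinct points of the rim have distinct values $\pt{i}{j}$, so the first fraction is in lowest terms.

More generally, take rim points $(r_1,\sigma_1),\dots,(r_m,\sigma_m)$, with $r_1\ge\dots\ge r_m$ and $\sigma_1\le\dots\le\sigma_m$, that include all the outer corners. With $\sigma_0=r_{m+1}=0$, we have
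\begin{equation} \label{eq:chain}
  \lambda=\sum_{l=1}^m\bigl[(\sigma_l-\sigma_{l-1})^{r_l}\bigr],\qquad
  Y_\lambda(x)=\frac{\prod_{l=1}^{m+1}\bigl(x-\pt{r_l}{\sigma_{l-1}}\bigr)}{\prod_{l=1}^m\bigl(x-\pt{r_l}{\sigma_l}\bigr)}.
\end{equation}
This is clear if the points are exactly the outer corners. Any further point $(r_l,\sigma_l)$ has $\sigma_l=\sigma_{l-1}$ or $r_l=r_{l+1}$, so inserting it changes neither right-hand side.

Finally, let a rank $1$ Heisenberg algebra act on $\Lambda$ by $h_{-m}=\alpha_+\pp_m$ and $h_m=m\alpha_+^{-1}\partial/\partial\pp_m$, for $m>0$. The \emph{Lax operator} on $\Lambda[z^{-1}]$ is
\begin{equation}
  \Lax=\pi\circ\Bigl(\alpha_0z\partial_z+\sum_{m\neq0}h_mz^{-m}\Bigr),
\end{equation}
where $\pi$ discards the positive powers of $z$. The theorem of Nazarov and Sklyanin \cite[Thm.~2]{NS} says that, as series in $x^{-1}$,
\begin{equation} \label{eq:NS}
  \text{the coefficient of $z^0$ in }(x+\Lax)^{-1}\JP_\lambda\text{ is }Y_\lambda(x)^{-1}\JP_\lambda.
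\end{equation}
Indeed, in their notation, $\Lax/\alpha_+$ has matrix $\bigl(\begin{smallmatrix}0&p\\p^*&L\end{smallmatrix}\bigr)$ in the basis $1,z^{-1},z^{-2},\dots$. They show that $p(u-L)^{-1}p^*$ acts on $\JP_\lambda$ as $u+Y_\lambda(-\alpha_+u)/\alpha_+$, and \eqref{eq:NS} follows by taking a Schur complement.

\section{Explicit evaluation of $W_N$ singular vectors} \label{sec:eval}

We identify each $\F_{\ba}$ with $\Lambda^{\otimes N}$ by setting $h^i_{-m}=\alpha_+\pp_m(\xi^i)$, for alphabets $\xi^1,\dots,\xi^N$, and we put $y^k=\xi^k-\xi^{k+1}$. Our first task is to compute a screening operator on an arbitrary vector.

The product of the $k$-th and $(k+1)$-th factors in \eqref{eq:miura} involves only $h^k+h^{k+1}$ and the Virasoro field $\frac14{:}\beta\beta{:}+\frac12\alpha_0\partial\beta$, where $\beta=h^k-h^{k+1}$. The screening operators of this Virasoro field therefore commute with $\WW_N$. For $r,s\in\ZZ_{\ge0}$, such an operator is obtained by integrating $r$ copies of the vertex operator of $\alpha_+\beta$ over $\Gamma_r$, on a Fock space with $\beta_0=(1-r)\alpha_++(1+s)\alpha_-$ \cite{TK,RSW}. It raises grades by $rs$ and gives intertwiners
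\begin{equation} \label{eq:Smap}
  \Scr_k(r,s)\colon\F_{(\dots,\,\gamma-\pt{r}{0},\,\gamma-\pt{0}{s},\,\dots)}\longrightarrow\F_{(\dots,\,\gamma,\,\gamma-\pt{r}{s},\,\dots)},\qquad\gamma\in\CC,
\end{equation}
where only the entries $k$ and $k+1$ change. Normally ordering the vertex operators gives
\begin{equation}
  \Scr_k(r,s)f=\int_{\Gamma_r}\prod_{i\neq j}\Bigl(1-\frac{z_i}{z_j}\Bigr)^{1/t}
  \exp\Bigl(\sum_{m\ge1}\frac{\pp_m(y^k)\pp_m(z)}{tm}\Bigr)f\bigl(\xi^k-z^{-1},\xi^{k+1}+z^{-1}\bigr)\prod_{i=1}^r\frac{\mathrm{d}z_i}{z_i^{s+1}},
\end{equation}
the other arguments of $f$ being unchanged. Define $f_\nu$ by $f(\xi^k-w,\xi^{k+1}+w)=\sum_\nu\JP_\nu(w)f_\nu$. The facts (1)--(3) of Section~\ref{sec:sym} then yield
\begin{equation} \label{eq:S}
  \Scr_k(r,s)f=\sum_{\ell(\nu)\le r}b_{\nu+[s^r]}(r)\,\JP_{\nu+[s^r]}(y^k)\,f_\nu.
\end{equation}

Now fix $1\le i<j\le N$ and $r_k,s_k\in\ZZ_{\ge0}$, for $i\le k<j$. Put $\sigma_k=s_i+\dots+s_k$ and $\sigma_{i-1}=r_j=0$. Taking $\gamma=a_i-\pt{0}{\sigma_{k-1}}$ in \eqref{eq:Smap}, we obtain an intertwiner
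\begin{equation} \label{eq:Phi}
  \Phi=\Scr_i(r_i,s_i)\cdots\Scr_{j-1}(r_{j-1},s_{j-1})\colon\F_{\bc}\longrightarrow\F_{\ba},
\end{equation}
where
\begin{equation} \label{eq:weights}
  a_{k+1}=a_i-\pt{r_k}{\sigma_k}\quad(i\le k<j),\qquad c_k=a_i-\pt{r_k}{\sigma_{k-1}}\quad(i\le k\le j),
\end{equation}
and the remaining entries $c_k=a_k$ are arbitrary. We apply the factors of $\Phi$ to $1$ in turn. The vector on which $\Scr_k$ acts does not involve $\xi^k$ and depends on $\xi^{k+1}$ only through Jack functions of $y^{k+1}$. Hence \eqref{eq:S} and \eqref{eq:cauchy} show that $\chi=\Phi1$ is
\begin{equation} \label{eq:formula}
  \chi=\sum_{\nu_i,\dots,\nu_{j-2}}\ \prod_{k=i}^{j-1}b_{\mu_k}(r_k)\,\JP_{\mu_k/\nu_{k-1}}(y^k),\qquad
  \mu_k=\nu_k+[s_k^{r_k}],\quad\nu_{i-1}=\nu_{j-1}=\varnothing.
\end{equation}
The sum is subject to $\nu_{k-1}\subseteq\mu_k$ and $\ell(\nu_k)\le r_k$, and the grade is $n=\sum_kr_ks_k$. A summand has total degree $|\nu_k|+\sum_{l\le k}r_ls_l$ in $y^i,\dots,y^k$. The summand with every $\nu_k$ empty is therefore alone in its multidegree, and so $\chi\neq0$. For $(i,j)=(1,N)$, \eqref{eq:formula} is the main result of \cite{RSW}, whose $s_k$ are the negatives of ours.

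Suppose now that $s_k=0$ for all $k$ in some set $J$. For these $k$, we have $\mu_k=\nu_k$, and the condition $\ell(\nu_k)\le r_k$ is vacuous once $r_k\ge n$. Dropping it makes \eqref{eq:formula} a rational function of $(r_k)_{k\in J}$ with values in a fixed graded piece of $\Lambda^{\otimes N}$. This function is non-zero, by the argument just given. The matrix elements of $D_m(x)$ are polynomials in $\ba$, so the equations
\begin{equation} \label{eq:singeqs}
  D_m(x)\chi=\delta_{m,0}\prod_{k=1}^N(x+c_k)\,\chi,\qquad m\ge0,
\end{equation}
are rational in $(r_k)_{k\in J}$. They hold for all integers $r_k\ge n$, so they hold identically.

At a point where a denominator vanishes, we replace $r_k$ by $r_k+\varepsilon$, for all $k\in J$, and let $\chi$ denote the first non-zero coefficient of the Laurent expansion in $\varepsilon$. This coefficient satisfies \eqref{eq:singeqs} at $\varepsilon=0$. With this convention, we have proved the following result.

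\begin{thm} \label{thm:formula}
Let $1\le i<j\le N$ and $J\subseteq\{i,\dots,j-1\}$. Take $s_k=0$ and $r_k\in\CC$ for $k\in J$, and $r_k,s_k\in\ZZ_{\ge0}$ for the other $k$. Let $\ba$ and $\bc$ satisfy \eqref{eq:weights}. Then \eqref{eq:formula}, with $\ell(\nu_k)\le r_k$ imposed only for $k\notin J$, is a singular vector in $\F_{\ba}$ of grade $\sum_kr_ks_k$ and highest weight $\prod_k(x+c_k)$.
\end{thm}

The choice $J=\{i,\dots,j-2\}$ extends the Mimachi--Yamada formula from simple roots to all positive roots. It shows that the single condition $a_i-a_j=\pt{r}{s}$, with $r,s\in\ZZ_{>0}$, gives $\F_{\ba}$ the grade $rs$ singular vector
\begin{equation} \label{eq:root}
  \sum_{\varnothing=\mu_{i-1}\subseteq\mu_i\subseteq\dots\subseteq\mu_{j-1}=[s^r]}\
  \prod_{k=i}^{j-2}\prod_{(p,q)\in\mu_k}\frac{a_i-a_{k+1}-\pt{p-1}{q-1}}{a_i-a_{k+1}-\pt{p}{q}}\cdot
  \prod_{k=i}^{j-1}\JP_{\mu_k/\mu_{k-1}}(y^k).
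\end{equation}

\section{Leading terms of $W_N$ singular vectors} \label{sec:lead}

We next look for constraints on an arbitrary singular vector. Let $M$ be a $\WW_{N-1}$-module and let $\chi\in\Sing_n(\F_a\otimes M)$. A subscript $j$ will denote the component in $\Lambda\otimes M_j$. Suppose that $\chi_j=0$ for $j<m$ and write
\begin{equation} \label{eq:leading}
  \chi_m=\sum_{|\lambda|=n-m}\JP_\lambda\otimes v_\lambda,\qquad v_\lambda\in M_m.
\end{equation}
The components of $\phi=D'(x)\chi$ are $\phi_j=\sum_{i\ge m}D'_{i-j}(x)\chi_i\,z^{j-i}$. For $j\le m$, they are polynomials in $z^{-1}$. Since $D(x)\chi$ has no negative powers of $z$, applying $\pi$ to \eqref{eq:factor} gives
\begin{equation} \label{eq:laxeq}
  (x+a+\Lax)\phi_j=\bigl(D_0(x)\chi\bigr)_j,\qquad j\le m.
\end{equation}
The right-hand side does not depend on $z$. By \eqref{eq:NS}, it is obtained from the coefficient of $z^0$ in $\phi_j$ by multiplying each $\JP_\lambda$ by $Y_\lambda(x+a)$.

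For $j<m$, that coefficient is zero. Hence $(D_0(x)\chi)_j=0$, and then $\phi_j=0$ by \eqref{eq:laxeq}. The coefficient of $z^{j-m}$ in $\phi_j$ now gives $D'_{m-j}(x)\chi_m=0$. For $j=m$, the coefficient of $z^0$ is $D'_0(x)\chi_m$. We record these conclusions.

\begin{lem} \label{lem:leading}
In \eqref{eq:leading}, every $v_\lambda$ lies in $\Sing_m(M)$. Moreover, $(D_0(x)\chi)_j=0$ for $j<m$ and
\[
  \bigl(D_0(x)\chi\bigr)_m=\sum_\lambda\JP_\lambda\otimes Y_\lambda(x+a)D'_0(x)v_\lambda.
\]
In particular, each $Y_\lambda(x+a)D'_0(x)v_\lambda$ is a polynomial in $x$.
\end{lem}

We shall say that a tuple of partitions $\bl=(\lambda^1,\dots,\lambda^N)$ is \emph{admissible} for $\ba$ if
\begin{equation} \label{eq:admissible}
  g_k(x)=\prod_{l=k}^NY_{\lambda^l}(x+a_l)
\end{equation}
is a polynomial for all $k=1,\dots,N$. Its \emph{size} is $\sum_k|\lambda^k|$ and its \emph{weight} is $g_1$. Admissible tuples can be listed recursively: $\lambda^N$ is empty and, for each outer corner $(i,j)$ of $\lambda^k$, the number $\pt{i}{j}-a_k$ must be a root of $g_{k+1}$.

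Take $M=\F_{(a_2,\dots,a_N)}$ and filter $\Sing_n(\F_{\ba})$ by the smallest $m$ with $\chi_m\neq0$. By Lemma~\ref{lem:leading}, $D_0(x)$ preserves this filtration. The map $\chi\mapsto(v_\lambda)$ embeds the $m$-th quotient in $\bigoplus_{|\lambda|=n-m}\Sing_m(M)$. If $\chi$ has generalised eigenvalue $g$, then $v_\lambda$ has generalised eigenvalue $g(x)/Y_\lambda(x+a_1)$, and so vanishes unless this is a polynomial. Induction on $N$ gives an upper bound.

\begin{prop} \label{prop:upper}
The generalised eigenspace of $D_0(x)$ in $\Sing_n(\F_{\ba})$, with eigenvalue $g$, has dimension at most the number of admissible tuples of size $n$ and weight $g$.
\end{prop}

We note a well known special case for later use. Call $g(x)=\prod_i(x+a_i)$ \emph{generic} if no difference $a_i-a_j$, $i\neq j$, equals $\pt{r}{s}$ with $r,s\in\ZZ_{>0}$. An outer corner of the last non-empty partition of an admissible tuple would give such a difference. For generic $g$, the spaces $\Sing_n(\F_{\pm\ba})$ therefore vanish for $n>0$. By \eqref{eq:duality} and \eqref{eq:dualfock}, both Fock spaces are then simple, and comparing characters shows that
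\begin{equation} \label{eq:generic}
  \Delta(\CC_g)\cong\F_{-\ba}\text{ is simple and }\nabla_g\cong\F_{\ba},\text{ for generic }g.
\end{equation}

We turn to a lower bound. An admissible tuple is \emph{tight} if, for each $k<N$, every root of $g_{k+1}$ has the form $\pt{i}{j}-a_k$ with $(i,j)$ on the rim of $\lambda^k$. This is automatic if each $\lambda^k$ has $N-k$ outer corners. For a tight tuple and a fixed $k$, list these rim points, with multiplicity, as $(r_l,\sigma_l)$, $k\le l<N$, with $r_l$ weakly decreasing and $\sigma_l$ weakly increasing. They include the outer corners. Setting $\sigma_{k-1}=r_N=0$, we get from \eqref{eq:chain} that
\begin{equation} \label{eq:twoorders}
  g_{k+1}(x)=\prod_{l=k}^{N-1}\bigl(x+a_k-\pt{r_l}{\sigma_l}\bigr),\qquad
  g_k(x)=\prod_{l=k}^{N}\bigl(x+a_k-\pt{r_l}{\sigma_{l-1}}\bigr).
\end{equation}
Let $\Phi_k$ be the operator \eqref{eq:Phi} with $(i,j)=(k,N)$, these $r_l$, and $s_l=\sigma_l-\sigma_{l-1}$.

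To see that the $\Phi_k$ can be composed, write $\gamma\preceq\gamma'$ if $\gamma'-\gamma=\pt{p}{-q}$ with $p,q\in\ZZ_{\ge0}$. By \eqref{eq:nonzero}, this is a partial order on $\CC$. In both products of \eqref{eq:twoorders}, the constant terms of the factors weakly increase with $l$. A multiset has at most one increasing arrangement. The two lists for $g_k$, obtained at steps $k-1$ and $k$, are therefore the same list $\bc^k$. By \eqref{eq:weights}, $\Phi_k$ maps $\F_{(a_1,\dots,a_{k-1},\bc^k)}$ to $\F_{(a_1,\dots,a_k,\bc^{k+1})}$. As $\bc^N=(a_N)$, we may define
\begin{equation} \label{eq:tight}
  \chi_{\bl}=\Phi_{N-1}\cdots\Phi_2\Phi_1\,1\in\F_{\ba}.
\end{equation}
This is a product of $\binom N2$ of the explicit operators \eqref{eq:S}, applied to $1$.

Setting $\xi^{k+1}=\dots=\xi^N=0$ in the formula \eqref{eq:formula} for $\Phi_k1$ leaves only the summand with $\nu_{l-1}=\mu_l$ for all $l>k$. This summand satisfies the length conditions because the $r_l$ decrease, and by \eqref{eq:chain} it is a non-zero multiple of $\JP_{\lambda^k}(\xi^k)$. It is the part of $\Phi_k1$ of highest degree in $\xi^k$. The operators $\Phi_l$ with $l>k$ do not involve $\xi^k$. If we order multidegrees in $(\xi^1,\dots,\xi^N)$ lexicographically, then the top component of $\chi_{\bl}$ is therefore a non-zero multiple of $\prod_k\JP_{\lambda^k}(\xi^k)$. These products are linearly independent, which proves our second formula.

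\begin{thm} \label{thm:tight}
If $\bl$ is tight, of size $n$ and weight $g$, then \eqref{eq:tight} is a singular vector in $\F_{\ba}$ of grade $n$ and highest weight $g$. The vectors attached to distinct tight tuples are linearly independent.
\end{thm}

\section{Existence of $W_N$ singular vectors} \label{sec:exist}

An admissible tuple need not be the leading term of a singular vector, as we shall see in Section~\ref{sec:ex3}. We now show that its size and weight are nevertheless always the grade and highest weight of one.

\subsection{A Verma filtration}

Fix $a\in\CC$, write $Z'=Z_{N-1}$ and consider the $\WW_N$-module
\begin{equation}
  X=\F_{-a}\otimes\Delta(Z'),\qquad X^*=\F_a\otimes\nabla(Z').
\end{equation}
It is free over $Z'$, whose action commutes with that of $\WW_N$. Given a partition $\lambda$, divide $G_{N-1}(x)$ by the denominator of $Y_\lambda(x+a)$. Let $I_\lambda\subseteq Z'$ be the ideal generated by the coefficients of the remainder, and let $A_\lambda=Z'/I_\lambda$. This ring is zero if $\lambda$ has more than $N-1$ outer corners. Otherwise, it is the polynomial ring in the coefficients of the monic quotient. The points of $\Spec A_\lambda$ are the monic $f$ of degree $N-1$ for which $Y_\lambda(x+a)f(x)$ is a polynomial.

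We make $A_\lambda$ a $Z_N$-module by letting $G_N(x)$ act as $Y_\lambda(x+a)G_{N-1}(x)$, and we set $C_n=\bigoplus_{|\lambda|=n}A_\lambda$. Our aim is to show that $X^{<n+1}/X^{<n}$ is the Verma module induced from $C_n$. This takes three steps.

\medskip\noindent\emph{Step 1: a surjection.}
Apply Lemma~\ref{lem:leading} to $M=\nabla(Z')$. Since $\Sing_m(M)=0$ for $m>0$, the map $\chi\mapsto\chi_0=\sum_\lambda\JP_\lambda\otimes v_\lambda$ is injective on $\Sing_n(X^*)$. The numerator and denominator of $Y_\lambda$ are coprime, so the polynomiality of $Y_\lambda(x+a)G_{N-1}(x)v_\lambda$ means that $I_\lambda v_\lambda=0$. We thus have an injection $\Sing_n(X^*)\to C_n^*$ that carries $D_0(x)$ to $G_N(x)$.

By \eqref{eq:duality}, $\chi\mapsto\chi_0$ is the transpose of the natural map $(\F_{-a})_n\otimes Z'\to(X/X^{<n})_n$. The latter map is therefore surjective and factors through $C_n$. The universal property of Verma modules now gives a $Z'$-linear surjection of $\WW_N$-modules
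\begin{equation} \label{eq:psi}
  \psi_n\colon\Delta(C_n)\{n\}\longrightarrow X^{<n+1}/X^{<n}.
\end{equation}

\medskip\noindent\emph{Step 2: injectivity for $t\notin\QQ$.}
Suppose that $\ker\psi_n\neq0$ and take a non-zero element $w=(w_\lambda)$ of lowest grade in it. Each $w_\lambda\in\Delta(A_\lambda)$ is annihilated by the positive modes. Fix $\lambda$ with $w_\lambda\neq0$ and choose $f\in\Spec A_\lambda$ such that
\begin{enumerate}
\item $w_\lambda$ does not vanish at $f$;
\item $f(x)$ and $\tilde f(x)=Y_\lambda(x+a)f(x)$ are both generic;
\item $f\notin\Spec A_\mu$ for every other partition $\mu$ of $n$.
\end{enumerate}
This is possible because each condition removes at most countably many proper closed subsets of an affine space. To see this for (2) and (3), note that $\alpha_+$ and $\alpha_-$ are linearly independent over $\QQ$. The roots of $f$, or of $\tilde f$, that cannot be varied come from corners of $\lambda$. They differ by $\pm\pt{p}{-q}$ with $p,q>0$, which is not of the form excluded in (2). If (3) failed for all $f$, then every outer corner of some $\mu$ would be an outer corner of $\lambda$. This would force $\mu\subseteq\lambda$ and so $\mu=\lambda$.

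The specialisation $\Delta(\CC_{\tilde f})$ of $\Delta(A_\lambda)$ at $f$ is simple, by \eqref{eq:generic}. Condition (1) then forces $w$ to lie in the lowest graded piece $C_n$. By (1) and (3), $w$ spans $C_n\otimes_{Z'}\CC_f$. Hence $(X/X^{<n})_n\otimes_{Z'}\CC_f=0$ or, dually, $\Sing_n(\F_a\otimes\nabla_f)=0$.

On the other hand, \eqref{eq:generic} gives $\nabla_f\cong\F_{(a_2,\dots,a_N)}$ for any ordering of the factors of $f(x)=\prod_{k=2}^N(x+a_k)$. Let $(r_k,\sigma_k)$, $1\le k\le m$, be the outer corners of $\lambda$, ordered as in \eqref{eq:chain}. We may then arrange that $a_{k+1}=a-\pt{r_k}{\sigma_k}$ for $k\le m$. Formula \eqref{eq:formula}, with $(i,j)=(1,m+1)$, gives a singular vector of grade $|\lambda|=n$ in $\F_a\otimes\nabla_f$. (If $m=0$, take the vector $1$.) This is a contradiction.

\medskip\noindent\emph{Step 3: injectivity for all $t$.}
Regard $\alpha_+$ as a variable. Let $R$ be the ring obtained from $\CC[\alpha_+^{\pm1}]$ by inverting the elements in \eqref{eq:nonzero}, so that its maximal ideals are the allowed values of $\alpha_+$. The normally ordered monomials in the $U^k$ and their derivatives are linearly independent for every $\alpha_0$. They therefore span a direct summand of $R\otimes\Heis_N$, and this is a freely generated vertex algebra over $R$. Its Verma modules have the description given in Section~\ref{sec:W}. The Jack functions form a basis of $R\otimes\Lambda$, the identity \eqref{eq:NS} holds over $R$, and the resultant of the numerator and denominator of $Y_\lambda$ is a unit in $R$. Lemma~\ref{lem:leading} and Step~1 thus apply unchanged over $R$, with duals still taken over $\CC$. They give surjections $\psi_n^R$ that specialise to \eqref{eq:psi}.

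The source of $\psi_n^R$ is free over $R$, because each $A_\lambda$ is now zero or a polynomial ring over $R$. By Step~2, an element of its kernel vanishes at every $\alpha_+$ with $t\notin\QQ$, so it is zero. Hence all the $\psi_n^R$ are isomorphisms. Over $R$, each graded piece of $X/X^{<n+1}$ is then a finite iterated extension of free modules and so is free. It follows that
\[
  0\longrightarrow\Delta(C_n)\{n\}\longrightarrow X/X^{<n}\longrightarrow X/X^{<n+1}\longrightarrow0
\]
stays exact when $\alpha_+$ is specialised to any allowed value. Since forming $X/X^{<n}$ commutes with specialisation, the proof is complete.

\begin{prop} \label{prop:filtration}
For every $t\notin\QQ_{\le0}$ and $n\ge0$, the map \eqref{eq:psi} is an isomorphism.
\end{prop}

\subsection{Induction on the rank}

Fix $\ba\in\CC^N$, a grade $n$ and a highest weight $g$. For $0\le k\le N$ and a bounded complex $M$ of $\WW_{N-k}$-modules, put
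\begin{equation}
  T_k^i(M)=\Ext^i\bigl(\V_g\{n\},\F_{a_1}\otimes\dots\otimes\F_{a_k}\otimes M\bigr),
\end{equation}
computed in the derived category of $\WW_N$-modules. Tensoring with a Fock space is exact, so short exact sequences of complexes give long exact sequences. All our complexes sit in non-negative cohomological degrees. For these, $T_k^i(M)=0$ when $i<0$, and $T_k^0(M)=T_k^0(H^0(M))$.

Call $M$ \emph{negligible} if $T_k^0(M)=T_k^1(M)=0$. A complex is negligible if all its cohomology modules are. A module that vanishes in grades up to $n$ is also negligible. Indeed, in an extension of $\V_g\{n\}$ by such a $\WW_N$-module, the generator lifts to a singular vector, so the extension splits.

Let $f$ be monic of degree $N-k$ and let $m\ge0$. Call $(m,f)$ \emph{good} if there are partitions $\lambda^1,\dots,\lambda^k$, of total size $n-m$, such that $f(x)\prod_{l=j}^kY_{\lambda^l}(x+a_l)$ is a polynomial for each $j$ and equals $g$ for $j=1$. We prove, by induction on $k$, that
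\begin{equation} \label{eq:claim}
  T_k^0\bigl(\nabla_f\{m\}\bigr)\neq0\text{ if $(m,f)$ is good, and }\nabla_f\{m\}\text{ is negligible otherwise.}
\end{equation}

For $k=0$, the only good pair is $(n,g)$. This is also the only pair for which $\nabla_f\{m\}$ has a singular vector of grade $n$ and highest weight $g$. For any other pair, consider an extension $0\to\nabla_f\{m\}\to E\to\V_g\{n\}\to0$. If $n\le m$, then $E_n$ is the lowest graded piece of $E$. The generator of $\V_g\{n\}$ lifts to an eigenvector of Zhu's algebra in $E_n$, because $f\neq g$ when $n=m$. The extension therefore splits. If $n>m$, the same argument splits the contragredient sequence.

Now let $k\ge1$, so that $T^i_k(\nabla_f\{m\})=T^i_{k-1}(\F_{a_k}\otimes\nabla_f\{m\})$. We use Proposition~\ref{prop:filtration} for $\WW_{N-k+1}$, with $a=a_k$. Let $K$ be the Koszul resolution of $\CC_f$ by free $Z'$-modules. As $X$ is free over $Z'$, the complex $(X\otimes_{Z'}K)^*$ is quasi-isomorphic to $\F_{a_k}\otimes\nabla_f$. After raising grades by $m$, it is filtered by the subcomplexes
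\begin{equation}
  B_j=\bigl((X/X^{<j})\otimes_{Z'}K\bigr)^*\{m\},\qquad B_0\supseteq B_1\supseteq\cdots,
\end{equation}
and $B_j$ is negligible for $j>n-m$. Proposition~\ref{prop:filtration} and the exactness of $\nabla$ give
\begin{equation} \label{eq:cohomology}
  H^i(B_j/B_{j+1})\cong\bigoplus_{|\lambda|=j}\nabla\bigl(\Tor_i^{Z'}(A_\lambda,\CC_f)\bigr)\{m+j\}.
\end{equation}
These Tor groups are finite-dimensional and are annihilated both by $I_\lambda$ and by the maximal ideal of $f$. They therefore vanish unless $f_\lambda(x)=Y_\lambda(x+a_k)f(x)$ is a polynomial. In that case, the summand of \eqref{eq:cohomology} labelled by $\lambda$ is a finite direct sum of copies of $\nabla_{f_\lambda}\{m+j\}$, with exactly one copy for $i=0$.

By definition, $(m,f)$ is good if and only if there is a $\lambda$ for which $f_\lambda$ is a polynomial and $(m+|\lambda|,f_\lambda)$ is good. If there is no such $\lambda$, then every $B_j/B_{j+1}$ is negligible, by induction, and hence so is $B_0$. Otherwise, let $j$ be the largest size of such a $\lambda$. Then $B_{j+1}$ is negligible, so
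\[
  T^0_{k-1}(B_j)\cong T^0_{k-1}(B_j/B_{j+1})\neq0,
\]
again by induction. This space injects into $T^0_{k-1}(B_0)$ because $T^{-1}_{k-1}(B_0/B_j)=0$. This proves \eqref{eq:claim}.

Finally, take $k=N$, $m=0$ and $f=1$. Then $T_N^0(\nabla_1)$ is the space of homomorphisms $\V_g\{n\}\to\F_{\ba}$, and $(0,1)$ is good exactly when there is an admissible tuple of size $n$ and weight $g$. Together with Proposition~\ref{prop:upper} and Theorem~\ref{thm:tight}, this gives our main result.

\begin{thm} \label{thm:main}
Let $N\ge2$, $t\in\CC\setminus\QQ_{\le0}$ and $\ba\in\CC^N$. The Fock module $\F_{\ba}$ contains a singular vector of grade $n$ and highest weight $g$ if and only if some tuple of partitions of size $n$ and weight $g$ is admissible for $\ba$. The dimension of the span of these singular vectors is at most the number of such tuples, and at least the number of them that are tight.
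\end{thm}

\section{Examples} \label{sec:ex}

\subsection{Example 1}

Let $t=u/v$, with $u,v\ge N$ coprime, so that $\pt{u}{v}=0$. The vacuum Fock space has $a_k=-(N-k)\alpha_0$, whence $a_1-a_{k+1}=-k\alpha_0$ and $a_1-a_N=\pt{u-N+1}{v-N+1}$. Formula \eqref{eq:root}, for the highest root, becomes
\begin{equation} \label{eq:vacuum}
  \chi_{u,v}=\sum_{\mu_1\subseteq\dots\subseteq\mu_{N-2}\subseteq\mu_{N-1}}\
  \prod_{k=1}^{N-2}\prod_{(p,q)\in\mu_k}\frac{(q+k-1)u-(p+k-1)v}{(q+k)u-(p+k)v}\cdot\prod_{k=1}^{N-1}\JP_{\mu_k/\mu_{k-1}}(y^k),
\end{equation}
where $\mu_0=\varnothing$ and $\mu_{N-1}=[(v-N+1)^{u-N+1}]$ are fixed. No denominator vanishes, since $0<p+k<u$. Thus $\chi_{u,v}$ is a singular vector of grade $d=(u-N+1)(v-N+1)$.

It is the only one at this grade. Indeed, the last non-empty partition $\lambda^k$ of an admissible tuple has an outer corner $(r,s)$ with $\pt{r}{s}=-e\alpha_0$, for some $1\le e\le N-k$. Hence $(r,s)=(mu-e,mv-e)$ with $m\ge1$. This gives $rs\ge d$, with equality only for $m=1$, $e=N-1$ and $k=1$. There is therefore exactly one admissible tuple of size $d$, and Proposition~\ref{prop:upper} applies.

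The maximal ideal of $\W_N$ is known to be generated by a singular vector of grade $d$, see \cite{CL}. As $\W_N$ is a submodule of the vacuum Fock space, we conclude that \emph{$\chi_{u,v}$ lies in $\W_N$ and generates its maximal ideal}. For $N=3$, this is the vector whose evaluation was left open in \cite[Sec.~6.3]{RSW}.

As a check, take $N=3$ and $(u,v)=(3,4)$. The coefficients for $\mu_1=\varnothing,[1],[2]$ are $1,\frac12,1$. Using $(1+t)\JP_{[2]}=\pp_1^2+t\pp_2$ and $(1+t)\JP_{[2]/[1]}=2\pp_1$, we find that
\[
  \tfrac74\chi_{3,4}=\pp_1(y^1)^2+\pp_1(y^1)\pp_1(y^2)+\pp_1(y^2)^2+\tfrac34\bigl(\pp_2(y^1)+\pp_2(y^2)\bigr).
\]
This is a multiple of the conformal vector of $\W_3$, as it must be at central charge $0$.

\subsection{Example 2}

We keep the vacuum Fock space, set $N=3$ and list all the admissible tuples. The weight of a tuple is a product of three factors $x+a_1-\pt{i}{j}$, with $j\equiv0,-1,-2\pmod v$. The last column below gives the corresponding residues of $i$ modulo $u$.
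\[
\begin{array}{c|c|c}
  \text{outer corner of }\lambda^2&\text{outer corners of }\lambda^1&\text{residues}\\ \hline
  \text{none}&\text{none}&(0,-1,-2)\\
  \text{none}&(pu-1,pv-1)&(-1,0,-2)\\
  \text{none}&(pu-2,pv-2)&(-2,-1,0)\\
  (mu-1,mv-1)&\text{none}&(0,-2,-1)\\
  (mu-1,mv-1)&(pu-2,(p-m)v-1)&(-2,0,-1)\\
  (mu-1,mv-1)&((q-m)u-1,qv-2)&(-1,-2,0)\\
  (mu-1,mv-1)&(pu-2,(p-m)v-1)\text{ and }((q-m)u-1,qv-2)&(-2,-1,0)
\end{array}
\]
Here, $m$, $p$ and $q$ are positive integers, with $p,q>m$ in the last three rows. In the last row, the two points are the outer corners of a partition exactly when $|p-q|<m$. Apart from those in the third and last rows, each tuple is determined by its weight and so accounts for exactly one singular vector. The sixth row is the family found in \cite[Sec.~6.3]{RSW}, and the fifth is its analogue for $\alpha_-$.

The tuples in the last row are tight. Their weight is given by the points $(pu-2,0)$, $((q-p)u-1,-1)$ and $(0,qv-2)$, and their size is
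\[
  uv(p^2-pq+q^2)-(u+v)(p+q)+4.
\]
Neither depends on $m$, which ranges over $|p-q|<m<\min(p,q)$. The third row has this weight only when $p=q$. For $p\neq q$, the two bounds of Theorem~\ref{thm:main} therefore agree. The singular vectors of this grade and highest weight span a space of dimension
\[
  \max\bigl\{0,\ \min(p,q)-|p-q|-1\bigr\},
\]
with basis
\[
  \Scr_2(mu-1,mv-1)\,\Scr_1\bigl(pu-2,(p-m)v-1\bigr)\,\Scr_2\bigl((q-m)u-1,(q-p+m)v-1\bigr)\,1.
\]
In particular, the multiplicities within a single Fock module are unbounded.

\subsection{Example 3} \label{sec:ex3}

Our last example concerns the upper bound. For $t=1$, the value $\pt{i}{j}=\pm(i-j)$ runs through every integer along any rim. If all the $a_i-a_j$ are integers, then every admissible tuple is tight and the vectors \eqref{eq:tight} form a basis of $\bigoplus_n\Sing_n(\F_{\ba})$. By \eqref{eq:twoorders}, the roots of $g_N,\dots,g_1$ interlace, so this basis is labelled by Gelfand--Tsetlin patterns.

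For $t\neq1$, the upper bound can be strict. Take $N=3$ and $\ba=(\alpha_0,\alpha_0,0)$. The tuples $([1],\varnothing,\varnothing)$ and $(\varnothing,[1],\varnothing)$ are both admissible and have the same weight. At grade $1$, the kernel of $U^1_1$ is spanned by $\pp_1(y^1)$ and $\pp_1(y^2)$, while the Virasoro mode $L_1$ of \eqref{eq:T} sends $\pp_1(y^k)$ to $(a_k-a_{k+1}-\alpha_0)/\alpha_+$. Only the multiples of $\pp_1(y^2)$ are therefore singular.

Three problems remain open here: the exact multiplicities when the two bounds differ, closed formulae for the singular vectors that are not covered by Theorems~\ref{thm:formula} and~\ref{thm:tight}, and the case of negative rational $t$.

\end{document}
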